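# A short proof of the Jurczak–Rohde theorem on sample covariance matrices with missing observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurczak and Rohde found a deterministic equivalent for the spectral distribution of the sample covariance matrix when entries of the data are missing at random. We give a short, self-contained proof of their theorem at full strength. It uses no truncation of matrices, no moment combinatorics and no bound on extreme eigenvalues. The same proof allows the observation probabilities to tend to zero, provided most of them are of larger order than $n^{-1/2}$. This threshold is sharp.

## 1. The theorem

Fix a real random variable $X$ with $\mathbb EX=0$ and $\mathbb EX^2=1$. For each dimension $d$ we are given a sample size $n=n(d)$, variances $t_i\ge0$, means $u_i\in\mathbb R$ and probabilities $p_i\in(0,1]$, for $1\le i\le d$. All of these may depend on $d$.

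For $i\le d$ and $k\le n$, let $X_{ik}$ be a copy of $X$ and let $\varepsilon_{ik}$ be Bernoulli$(p_i)$, with all $2dn$ variables independent. The entry $Y_{ik}=u_i+\sqrt{t_i}\,X_{ik}$ is observed when $\varepsilon_{ik}=1$. Put
$$N_{ij}=1\vee\sum_k\varepsilon_{ik}\varepsilon_{jk},\qquad \bar Y_i=\frac1{N_{ii}}\sum_k\varepsilon_{ik}Y_{ik},$$
$$\hat T_{ij}=\frac1{N_{ij}}\sum_k\varepsilon_{ik}\varepsilon_{jk}(Y_{ik}-\bar Y_i)(Y_{jk}-\bar Y_j),\qquad \hat\Sigma_{ij}=\frac1{N_{ij}}\sum_k\varepsilon_{ik}\varepsilon_{jk}Y_{ik}Y_{jk}.$$
The estimator $\hat\Sigma$ is used only when all $u_i=0$. Let $\Xi$ denote either estimator and $\mu$ its empirical spectral distribution. The Stieltjes transform of $\mu$ is $m(z)=d^{-1}\operatorname{tr}(\Xi-z)^{-1}$, for $z$ in the upper half-plane $\mathbb C^+$. Set
$$c=d/n,\qquad r_i=t_i/p_i,\qquad s_i=r_i-t_i\in[0,r_i].$$

We make two assumptions.

**(A)** There is $K\ge1$ such that $d/n\le K$ and $r_i<K$ for all $d$ and $i$.

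**(B)** For every $L>0$, $\ d^{-1}\#\{i: np_i^2\le L\}\to0$ as $d\to\infty$.

If all $r_i$ vanish, then $\Xi=0$, and the equations below give $e^\circ=0$ and $m^\circ=m=-1/z$. We exclude this trivial case.

**Theorem.** *Assume (A) and (B).*

*(a) For every $d$ and $z\in\mathbb C^+$, the equation*
$$e=\frac1d\sum_{i=1}^d\frac{r_i}{\frac{r_i}{1+ce}-s_i-z}\tag{1}$$
*has exactly one solution $e^\circ(z)\in\mathbb C^+$. The function*
$$m^\circ(z)=\frac1d\sum_{i=1}^d\frac{1}{\frac{r_i}{1+ce^\circ(z)}-s_i-z}$$
*is the Stieltjes transform of a probability measure $\mu^\circ$ on $\mathbb R$.*

*(b) Almost surely, $\int f\,d\mu-\int f\,d\mu^\circ\to0$ as $d\to\infty$ for every bounded continuous $f$. In particular, almost surely $m(z)-m^\circ(z)\to0$ for every $z\in\mathbb C^+$.*

### Previous work

Jurczak and Rohde [JR, Theorem 3.1] proved this under (A) and the assumption that the measures $d^{-1}\sum_i\delta_{1/p_i}$ are tight. Tightness implies (B), because $np_i^2\le L$ means $1/p_i\ge\sqrt{n/L}$, and $n\to\infty$. So the Theorem contains their main theorem, including both estimators and the case $d/n\to0$. Their separate result on extreme eigenvalues is not treated here.

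Theirs is the only proof I know. It has an eight-step reduction to a simpler matrix, followed by a seven-step resolvent analysis adapted from Couillet, Debbah and Silverstein [CDS].

The closest other results do not cover the random denominators $N_{ij}$:

- [CDS, Theorem 1] treats weighted Gram matrices plus a deterministic nonnegative matrix, with i.i.d. entries and $d/n$ bounded away from zero.
- Yaskov [Y] gives a short proof of the Marchenko–Pastur law for isotropic vectors.
- Li, Pan, Yin and Zhou [LPYZ] treat missing data with a general covariance matrix and sub-Gaussian entries. They divide by $n$ instead of $N_{ij}$, which leads to a different limit.

### What is new

The main contribution is the proof. It rests on three observations.

1. **Centring is a projection.** Each entry of $\Xi$ is a bilinear form in two rows of $(X_{ik})$. One second-moment computation then removes both the sample means and the random denominators (Lemma 3). In [JR] this takes several truncations and an analysis of eighth-order mixed moments.

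2. **The resolvent can be compared directly with the solution of (1).** Deleting a coordinate, rather than an observation, gives a single linear inequality for the mean error (Lemma 4). This replaces the sixth-moment estimates, the largest-eigenvalue bounds, the stability analysis and the separate treatment of small $d/n$ in [JR].

3. **The estimator itself concentrates.** The data of coordinate $i$ affect only row and column $i$ of $\Xi$. So every approximation is needed only in expectation, and Borel–Cantelli is used once, at the end.

The weaker hypothesis (B) comes out of the same computation. Section 8 shows that it is sharp.

Several ingredients are known. The comparison matrix $H$ below is that of [JR]. The fixed-point argument of Lemma 1 follows the approach of Belinschi and Bercovici to subordination [BB]. Lemma 2 is a quantitative form of the weak law for quadratic forms used in [Y]. Concentration of spectral measures by bounded differences appears in Guntuboyina and Leeb [GL]. Using Schur complements far from the real axis is classical. Everything needed from these ideas is proved below, and no limit theorem of random matrix theory is quoted.

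## 2. Standard tools

We write $\eta=\operatorname{Im}z$, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. We use Brouwer's fixed point theorem, the Schwarz lemma, the implicit function theorem, Helly's selection theorem and the following facts.

**Stieltjes transforms** [A, Ch. 3]. A holomorphic $f:\mathbb C^+\to\mathbb C^+$ with $\mathrm i\eta f(\mathrm i\eta)\to-1$ as $\eta\to\infty$ is the Stieltjes transform of a probability measure. A finite measure is determined by its Stieltjes transform.

**McDiarmid's inequality** [M]. Suppose a real function $f$ of $d$ independent random elements changes by at most $\gamma$ when one of them is changed. Then $\mathbb P(|f-\mathbb Ef|\ge u)\le2\exp(-2u^2/(d\gamma^2))$ for $u>0$.

**Resolvents.** Let $B$ be a real symmetric $d\times d$ matrix and $G=(B-z)^{-1}$, so that $\|G\|\le1/\eta$. Let $B^{(i)}$ be $B$ without row and column $i$, and put $G^{(i)}=(B^{(i)}-z)^{-1}$. Let $h$ be column $i$ of $B$ without its diagonal entry. The Schur complement formulas are
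$$\frac1{G_{ii}}=B_{ii}-z-h^{\mathsf T}G^{(i)}h,\qquad G_{jk}-G^{(i)}_{jk}=\frac{G_{ji}G_{ik}}{G_{ii}}.\tag{2}$$
Here and below, entries of $G^{(i)}$ with an index equal to $i$ are read as $0$. Thus $G-G^{(i)}$ has the form $vw^{\mathsf T}$, and Cauchy–Schwarz gives
$$\sum_j|G_{jj}-G^{(i)}_{jj}|\le|v||w|=\|G-G^{(i)}\|\le2/\eta.\tag{3}$$

If $B'=B-\Delta$ is also real symmetric, with resolvent $G'$, then
$$\frac1d|\operatorname{tr}G-\operatorname{tr}G'|\le\frac1{\eta^2}\Bigg[\frac1d\sum_i|\Delta_{ii}|+\Big(\frac1d\sum_{i\ne j}\Delta_{ij}^2\Big)^{1/2}\Bigg].\tag{4}$$
Indeed, $\operatorname{tr}G'-\operatorname{tr}G=\operatorname{tr}(\Delta G'G)$. The entries of $G'G$ have modulus at most $\eta^{-2}$, and $\|G'G\|_F\le\sqrt d\,\eta^{-2}$.

## 3. The fixed-point equation

**Lemma 1.** *Part (a) holds, and the measures $\mu^\circ$, $d\ge1$, are tight.*

*Proof.* Fix $z\in\mathbb C^+$. For $\operatorname{Im}e\ge0$ and $e\ne-1/c$, put
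$$b=\frac1{1+ce},\qquad g_i=\frac1{r_ib-s_i-z},\qquad F(e)=\frac1d\sum_ir_ig_i .$$
Since $\operatorname{Im}b\le0$, we have $g_i\in\mathbb C^+$ and $|g_i|\le1/\eta$. Hence $F(e)\in\mathbb C^+$ and $|F(e)|\le K/\eta$.

Setting $F(-1/c)=0$ makes $F$ continuous on the closed upper half-plane. By Brouwer's theorem, $F$ has a fixed point $e^\circ$ in the half-disc $\{\operatorname{Im}e\ge0,\ |e|\le K/\eta\}$. This point is not $-1/c$, so $e^\circ=F(e^\circ)\in\mathbb C^+$.

The holomorphic map $F:\mathbb C^+\to\mathbb C^+$ is bounded, so it is not an automorphism. Identify $\mathbb C^+$ with the unit disc, sending $e^\circ$ to $0$. The Schwarz lemma shows that $F$ has no other fixed point in $\mathbb C^+$ and that $|F'(e^\circ)|<1$. By the implicit function theorem, $e^\circ$ is holomorphic in $z$.

From now on $b$ and $g_i$ are evaluated at $e^\circ(z)$. Then $m^\circ=d^{-1}\sum_i g_i$ is a holomorphic self-map of $\mathbb C^+$. For $\eta\ge2K^2$ we have $|ce^\circ|\le\frac12$, so $|b|\le2$. Since $1+zg_i=(r_ib-s_i)g_i$,
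$$|1+\mathrm i\eta\, m^\circ(\mathrm i\eta)|\le3K/\eta .$$
Thus $m^\circ$ is the Stieltjes transform of a probability measure $\mu^\circ$. The same bound gives tightness, because
$$\tfrac12\,\mu^\circ(|x|\ge\eta)\le\int\frac{x^2}{x^2+\eta^2}\,d\mu^\circ(x)=\operatorname{Re}\big(1+\mathrm i\eta\, m^\circ(\mathrm i\eta)\big)\le\frac{3K}\eta.\qquad\square$$

Since $b=1-cb\,e^\circ$ and $r_jb\,g_j=1+(s_j+z)g_j$, equation (1) yields
$$b=1-\frac1n\sum_{j=1}^d\big(1+(s_j+z)g_j\big).\tag{5}$$

## 4. A law of large numbers

Put
$$x_i=(X_{ik})_{k\le n}\in\mathbb R^n,\qquad \varepsilon_i=(\varepsilon_{ik})_{k\le n},\qquad D_i=\operatorname{diag}(\varepsilon_i),\qquad \xi_i=p_i^{-1/2}D_ix_i .$$
The variables $\xi_{ik}$ are independent and centred, with variance one. Define
$$\omega_i=\sqrt{2/n}+\inf_{L\ge0}\Big\{\frac L{\sqrt{np_i}}+2\,\mathbb E[X^2;|X|>L]\Big\},\qquad \bar\omega=\frac1d\sum_i\omega_i .$$

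**Lemma 2.** *We have $\bar\omega\to0$. For every deterministic complex $n\times n$ matrix $Q$,*
$$\mathbb E\,|\xi_i^{\mathsf T}Q\xi_i-\operatorname{tr}Q|\le n\|Q\|\,\omega_i .$$

*Proof.* Taking $L=0$ shows $\omega_i\le4$. For fixed $L>0$, (B) gives $np_i\ge np_i^2>L^4$ for all but $o(d)$ indices. Hence $\limsup\bar\omega\le1/L+2\mathbb E[X^2;|X|>L]$, which tends to $0$ as $L\to\infty$.

For the inequality, assume $\|Q\|=1$. The products $\xi_{ik}\xi_{il}$, $k<l$, are orthonormal. So the off-diagonal part of the quadratic form has second absolute moment at most $2\|Q\|_F^2\le2n$.

What remains is $\sum_kQ_{kk}(\xi_{ik}^2-1)$. Write $\xi_{ik}^2=U_k+V_k$ with $U_k=\xi_{ik}^2\mathbf 1\{|X_{ik}|\le L\}$. Then $\mathbb EU_k^2\le L^2/p_i$ and $\mathbb E|V_k|=\mathbb E[X^2;|X|>L]$. Therefore
$$\mathbb E\Big|\sum_kQ_{kk}(U_k-\mathbb EU_k)\Big|\le L\sqrt{n/p_i},\qquad \mathbb E\Big|\sum_kQ_{kk}(V_k-\mathbb EV_k)\Big|\le2n\,\mathbb E[X^2;|X|>L].$$
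Adding the three contributions proves the lemma. $\square$

## 5. Removing the sample means and the random denominators

Let $A$ be the $d\times n$ matrix with rows $\sqrt{r_i/n}\;\xi_i^{\mathsf T}$, and put
$$H=AA^{\mathsf T}-\operatorname{diag}(s_1,\dots,s_d),\qquad m_H(z)=d^{-1}\operatorname{tr}(H-z)^{-1}.$$

**Lemma 3.** *For every $z\in\mathbb C^+$, $\ \mathbb E|m(z)-m_H(z)|\to0$.*

*Proof.* Put $P_i=D_i$ if $\Xi=\hat\Sigma$, and $P_i=D_i-\varepsilon_i\varepsilon_i^{\mathsf T}/N_{ii}$ if $\Xi=\hat T$. In both cases $P_i$ and $D_i-P_i$ are orthogonal projections, the second has rank at most one, and $P_iD_i=D_iP_i=P_i$. The means $u_i$ cancel in $\hat T$. So for both estimators and all $i,j$,
$$\Xi_{ij}=\sqrt{t_it_j}\;\frac{x_i^{\mathsf T}P_iP_jx_j}{N_{ij}}.$$
We bound the entries of $\Delta=\Xi-H$ and apply (4).

*Off-diagonal entries.* Fix $i\ne j$. The count $N=\|D_iD_j\|_F^2$ is binomial with mean $\lambda=np_ip_j$, and $t_it_j\le K^2\lambda/n$. We have
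$$\Delta_{ij}=\sqrt{t_it_j}\;x_i^{\mathsf T}Mx_j,\qquad M=\frac{P_iP_j}{N\vee1}-\frac{D_iD_j}\lambda .$$
The matrix $M$ depends only on $\varepsilon$. The vectors $x_i,x_j$ are independent and centred, with identity covariance. Hence
$$\mathbb E\Delta_{ij}^2=t_it_j\,\mathbb E\|M\|_F^2 .$$
The properties of the projections give
$$\|P_iP_j\|_F=\|P_iD_iD_jP_j\|_F\le\sqrt N,\qquad \|P_iP_j-D_iD_j\|_F\le\|P_i-D_i\|_F+\|P_j-D_j\|_F\le2 .$$

If $\lambda<1$, then $\|M\|_F\le2\sqrt N/\lambda$, so $\mathbb E\|M\|_F^2\le4/\lambda$.

If $\lambda\ge1$, we use
$$\lambda\|M\|_F\le\sqrt N\,\Big|\frac\lambda{N\vee1}-1\Big|+2\le\frac{\sqrt2\,|N-\lambda|}{\sqrt{N+1}}+2 .$$
With $q=p_ip_j$, the binomial theorem gives $\mathbb E\frac1{N+1}=\frac{1-(1-q)^{n+1}}{(n+1)q}\le\frac1\lambda$. Writing $N-\lambda=(N+1)-(\lambda+1)$ and expanding the square,
$$\mathbb E\frac{(N-\lambda)^2}{N+1}=(\lambda+1)^2\,\mathbb E\frac1{N+1}-(\lambda+1)\le\frac{\lambda+1}\lambda\le2 .$$
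By Minkowski's inequality, $\mathbb E\|M\|_F^2\le16/\lambda^2$.

In both cases $\mathbb E\Delta_{ij}^2\le16K^2n^{-1}\min(1,1/\lambda)$. Therefore
$$\frac1d\sum_{i\ne j}\mathbb E\Delta_{ij}^2\le\frac{16K^3}{d^2}\sum_{i,j}\min\Big(1,\frac1{np_ip_j}\Big)\longrightarrow0 .\tag{6}$$
The limit holds because, by (B), for each $L$ all but $o(d^2)$ pairs satisfy $np_ip_j>L$.

*Diagonal entries.* Now let $N=\operatorname{tr}D_i$, which is binomial with mean $\nu=np_i$. Put $\theta=|\xi_i|^2/n=|D_ix_i|^2/\nu$. Then $H_{ii}=t_i\theta+s_i(\theta-1)$, so
$$\Delta_{ii}=t_i|P_ix_i|^2\Big(\frac1{N\vee1}-\frac1\nu\Big)-\frac{t_i}\nu\,|(D_i-P_i)x_i|^2-s_i(\theta-1).$$
Given $\varepsilon$, the two squared norms have means at most $N$ and $1$, respectively. Also $t_i\le Kp_i$ and $\mathbb E|N-\nu|\le\sqrt\nu$. Lemma 2 with $Q=I$ bounds the last term, and we obtain
$$\mathbb E|\Delta_{ii}|\le t_i\,\frac{\mathbb E|N-\nu|+1}\nu+K\omega_i\le\frac{2K}{\sqrt n}+K\omega_i .\tag{7}$$

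Take expectations in (4), and use (6), (7), Jensen's inequality and $\bar\omega\to0$. $\square$

## 6. The resolvent of $H$

**Lemma 4.** *If $z=\mathrm i\eta$ with $\eta\ge4K^2$, then $\mathbb E|m_H(z)-m^\circ(z)|\to0$.*

*Proof.* Let $G=(H-z)^{-1}$. It suffices to show that
$$\delta:=\frac1d\sum_i\mathbb E|G_{ii}-g_i|\longrightarrow0 .$$
Note that $\delta\le2/\eta$ is finite.

Let $A_i$ be $A$ without row $i$. By (2),
$$\frac1{G_{ii}}=r_i\,\frac{\xi_i^{\mathsf T}Q_i\xi_i}n-s_i-z,\qquad Q_i=I_n-A_i^{\mathsf T}G^{(i)}A_i .$$
The matrix $Q_i$ is independent of $\xi_i$. Since $1/g_i=r_ib-s_i-z$ and $|G_{ii}|,|g_i|\le1/\eta$,
$$|G_{ii}-g_i|\le\frac K{\eta^2}\,\Big|\frac{\xi_i^{\mathsf T}Q_i\xi_i}n-b\Big| .\tag{8}$$

*The norm of $Q_i$.* Since all $s_j<K$, the matrix $H^{(i)}+K$ is positive definite and dominates $A_iA_i^{\mathsf T}$. So $V=(H^{(i)}+K)^{-1/2}A_i$ has norm at most $1$. Moreover,
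$$A_i^{\mathsf T}G^{(i)}A_i=V^{\mathsf T}(H^{(i)}+K)G^{(i)}V=V^{\mathsf T}\big(I+(K+z)G^{(i)}\big)V .$$
As $|K+z|\le2\eta$, we get the deterministic bound $\|Q_i\|\le4$.

*The trace of $Q_i$.* From $A_iA_i^{\mathsf T}=(H^{(i)}-z)+\operatorname{diag}(s_j+z)_{j\ne i}$ we get
$$\frac{\operatorname{tr}Q_i}n=1-\frac1n\sum_{j\ne i}\big(1+(s_j+z)G^{(i)}_{jj}\big).$$
This has the same form as (5). Subtract (5), then use (3) and $|s_j+z|\le2\eta$:
$$\Big|\frac{\operatorname{tr}Q_i}n-b\Big|=\frac1n\Big|1+\sum_{j=1}^d(s_j+z)\big(g_j-G^{(i)}_{jj}\big)\Big|\le\frac5n+\frac{2\eta}n\sum_{j=1}^d|G_{jj}-g_j| .\tag{9}$$

Apply Lemma 2 conditionally on $Q_i$. Insert the result and (9) into (8), and average over $i$. This gives
$$\delta\le\frac K{\eta^2}\Big(4\bar\omega+\frac5n\Big)+\frac{2K^2}\eta\,\delta .$$
The last coefficient is at most $\frac12$, so $\delta\to0$. $\square$

## 7. Proof of the Theorem

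Part (a) is Lemma 1. We prove (b).

The pairs $(x_i,\varepsilon_i)$, $i\le d$, are independent, and the minor $\Xi^{(i)}$ does not depend on the $i$-th pair. By (3), changing that pair changes $m(z)$ by at most $4/(d\eta)$. McDiarmid's inequality, applied to the real and imaginary parts, gives
$$\mathbb P\big(|m(z)-\mathbb Em(z)|\ge u\big)\le4\exp(-d\eta^2u^2/16),\qquad u>0 .$$
This is summable in $d$. By Borel–Cantelli and Lemmas 3 and 4, almost surely
$$m(\mathrm i\eta)-m^\circ(\mathrm i\eta)\to0\qquad\text{for all rational }\eta\ge4K^2 .\tag{10}$$

Fix an outcome for which (10) holds. By Helly's theorem and the tightness in Lemma 1, every subsequence of dimensions has a further subsequence along which $\mu^\circ$ converges weakly to a probability measure $\rho^\circ$ and $\mu$ converges vaguely to a measure $\rho$ of mass at most one.

The function $x\mapsto(x-z)^{-1}$ vanishes at infinity, so the Stieltjes transforms converge as well. By (10), the transforms of $\rho$ and $\rho^\circ$ agree on a set with an accumulation point in $\mathbb C^+$. They therefore agree everywhere, and $\rho=\rho^\circ$.

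In particular $\rho$ has mass one, so $\mu\to\rho$ weakly. Along this subsequence, $\int f\,d\mu-\int f\,d\mu^\circ\to0$ for every bounded continuous $f$. Since the initial subsequence was arbitrary, (b) follows. $\blacksquare$

## 8. The threshold in (B) is sharp

**Proposition.** *Part (b) becomes false if (B) is replaced by $\liminf_d\min_i np_i^2>0$.*

*Proof.* Fix $\lambda\in(0,1)$. Take $n=d$, $\Xi=\hat\Sigma$ and $p_i=t_i=p:=\sqrt{\lambda/n}$. Then $r_i=1$ and $np_i^2=\lambda$, and (A) holds.

We have $\mathbb E|\hat\Sigma_{ii}|\le p$. For $i\ne j$, the bound $N_{ij}\ge1$ gives $\mathbb E\hat\Sigma_{ij}^2\le p^2\lambda=\lambda^2/d$. So (4), with $B'=0$ and $z=\mathrm i$, yields
$$\mathbb E|m(\mathrm i)-\mathrm i|\le p+\lambda .$$

On the other hand, $w=m^\circ(\mathrm i)=e^\circ(\mathrm i)$ satisfies
$$\frac1w=\frac1{1+w}-1+p-\mathrm i .$$
This equation fails at $(w,p)=(\mathrm i,0)$. By continuity there is an absolute constant $\gamma>0$ such that $|m^\circ(\mathrm i)-\mathrm i|\ge\gamma$ whenever $p\le\gamma$.

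For $\lambda<\gamma$ we obtain $\liminf_d\mathbb E|m(\mathrm i)-m^\circ(\mathrm i)|\ge\gamma-\lambda>0$. The difference $m(\mathrm i)-m^\circ(\mathrm i)$ is bounded by $2$, so it does not tend to zero even in probability. $\square$
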